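\documentclass[11pt]{amsart}
\title{A Short Proof of the Loop Murnaghan-Nakayama Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,ytableau}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\newtheorem*{theoremfinite}{Theorem 1'}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{abstract}
We prove the Murnaghan-Nakayama rule for loop Schur functions by induction on the number of variables. The colors factor out of the inductive step, and what remains follows from splitting a geometric sum in two. We also show that shifted loop Schur functions are specializations of unshifted ones, so that Ross's vanishing identity for them is a special case of the rule.
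\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Statement of Results}

A Schur function counts semi-standard tableaux according to their entries. If the diagonals of the Young diagram are colored periodically with $n$ colors, one can record the color of each box along with its entry. The resulting series is the loop Schur function $s_\lambda[n]$, and the power sums have a colored counterpart $p_k[n]$ (definitions are collected in Section \ref{sec:definitions}). This note gives a short, self-contained proof of the following theorem of Ross \cite{Ros14}, which was announced by Lam and Pylyavskyy \cite{Lam12}.

\begin{theoremone}
For every partition $\lambda$ and all positive integers $k,n$,
\[
p_k[n]\,s_\lambda[n]=\sum_\sigma(-1)^{ht(\sigma\setminus\lambda)}s_\sigma[n],
\]
with $\sigma\supset\lambda$ ranging over the partitions for which $\sigma\setminus\lambda$ is a border strip of length $kn$.
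\end{theoremone}

The case $n=1$ is the classical Murnaghan-Nakayama rule, which we do not assume. Ross also proved a companion identity for the $l$-shifted loop Schur functions $s^l_\lambda[n]$.

\begin{theoremtwo}
If $0<l<n$, then, with $\sigma$ ranging as in Theorem 1,
\[
\sum_\sigma(-1)^{ht(\sigma\setminus\lambda)}s^l_\sigma[n]=0.
\]
\end{theoremtwo}

We obtain Theorem 2 from Theorem 1 by setting some of the variables to zero and renaming the others.

\subsection{Context and Motivation}

Loop Schur functions come from the work of Lam and Pylyavskyy on total positivity in loop groups \cite{LP12}; see \cite{Lam12} for a survey. Ross and Zong \cite{RZ13} used Theorems 1 and 2 to prove the Gromov-Witten/Donaldson-Thomas correspondence for local orbifold lines with cyclic isotropy.

We know of two earlier proofs of Theorem 1. Ross \cite{Ros14} attaches a staircase to $\lambda$, labels the rows by a permutation, and evaluates a signed sum over fillings in two ways, using three sign-reversing involutions. A fourth involution and a degree estimate give Theorem 2. Frieden \cite{Fri15} deduces Theorem 1 in a few lines from an expression for loop Schur functions as ratios of alternants. That expression in turn rests on the loop Jacobi-Trudi formula and on the invariance of loop symmetric functions under a birational action of the symmetric group. The proof below uses none of these tools. It works directly from the tableau definition, and its only cancellation comes from the vanishing of a wedge product with two equal factors.

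The uncolored ingredients are classical, and we reprove them in full. The sorting argument in Lemma \ref{lem:strips} is that of \cite[I.3, Example 11]{Mac95}. Lemma \ref{lem:commute} is the relation $[\Gamma_+(1),\alpha_{-m}]=\Gamma_+(1)$ of the infinite wedge formalism \cite[Appendix A]{Oko01}. Deriving identities for tableau generating functions from commutation relations is a method of Fomin \cite{Fom95} and Lam \cite{Lam06}, and Young \cite{You10} counts colored plane partitions by moving diagonal weight operators past uncolored vertex operators. What this note adds is the observation that the uncolored relation already implies the loop rule, together with the reduction of Theorem 2 to Theorem 1. We have not found either in the literature.

\subsection{Outline of the Proofs}

Let $s_{\lambda,N}[n]$ and $p_{k,N}[n]$ be the polynomials that remain when the variables $x_{i,j}$ with $j>N$ are set to zero. A monomial involves only finitely many variables, so Theorem 1 is equivalent to the following statement.

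\begin{theoremfinite}
For every $N\geq 0$, with $\sigma$ ranging as in Theorem 1,
\[
p_{k,N}[n]\,s_{\lambda,N}[n]=\sum_\sigma(-1)^{ht(\sigma\setminus\lambda)}s_{\sigma,N}[n].
\]
\end{theoremfinite}

We argue by induction on $N$. Deleting the entries equal to $N$ from a tableau removes a horizontal strip from its shape. In Section \ref{sec:uncolored} we compute how this operation commutes with adding a border strip. Colors enter only in Section \ref{sec:colors}, through a single fact: a border strip of length $kn$ has $k$ boxes of each color, wherever it lies. Section \ref{sec:thm2} gives the substitution which yields Theorem 2.

\section{Definitions and Notation}\label{sec:definitions}

We identify a partition $\lambda$ with its Young diagram, write $\ell(\lambda)$ for its number of rows, and put $\lambda_i=0$ for $i>\ell(\lambda)$. The box in row $i$ and column $j$ has \textit{content} $c(\square):=j-i\in\Z$. The set $SSYT(\lambda)$ of \textit{semi-standard tableaux} consists of the fillings $T$ of $\lambda$ by positive integers $T(\square)$ which increase weakly along rows and strictly down columns.

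We write $\mu\prec\lambda$ if $\mu\subset\lambda$ and $\lambda\setminus\mu$ is a \textit{horizontal strip}, meaning that it has at most one box in each column. Equivalently, $\lambda_{i+1}\leq\mu_i\leq\lambda_i$ for all $i$.

For $\lambda\subset\sigma$, we call $\sigma\setminus\lambda$ a \textit{border strip} if it is edge-connected and has no $2\times2$ square. Equivalently, it occupies consecutive rows, and any two adjacent rows of it share exactly one column. Its \textit{length} is its number of boxes, and $ht(\sigma\setminus\lambda)$ is one less than its number of rows. Read from southwest to northeast, its boxes have consecutive contents.

\subsection{Loop Schur Functions}

Fix $n\geq1$ and take variables $x_{i,j}$ with $i\in\Z_n$ and $j=1,2,\dots$. The first index is always read modulo $n$, and the \textit{color} of a box is the residue of its content.

\begin{definition}
The \textit{loop Schur functions} and \textit{loop power sums} are
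\[
s_\lambda[n]:=\sum_{T\in SSYT(\lambda)}x^T,\qquad
p_k[n]:=\sum_{j\geq1}(x_{0,j}x_{1,j}\cdots x_{n-1,j})^k,
\]
where $x^T:=\prod_{\square\in\lambda}x_{c(\square),T(\square)}$.
\end{definition}

\subsection{Shifted Loop Schur Functions}

Now allow the second index of a variable to lie in $\frac1n\Z$.

\begin{definition}
For $0\leq l<n$, the \textit{$l$-shifted loop Schur function} is
\[
s^l_\lambda[n]:=\sum_{T\in SSYT(\lambda)}x^{T,l},\qquad
x^{T,l}:=\prod_{\square\in\lambda}x_{c(\square),\,T(\square)+lc(\square)/n}.
\]
\end{definition}

\begin{remark}
The shift $lc(\square)/n$ uses the integer content, as does the proof of Theorem 2 in \cite{Ros14}. A shift depending only on the color would merely rename the variables.
\end{remark}

\section{Proof of Theorem 1}\label{sec:thm1}

Put $m:=kn$. Let $\eps(\sigma,\lambda):=(-1)^{ht(\sigma\setminus\lambda)}$ if $\sigma\supset\lambda$ and $\sigma\setminus\lambda$ is a border strip of length $m$, and let $\eps(\sigma,\lambda):=0$ otherwise.

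\subsection{Strips Without Colors}\label{sec:uncolored}

Let $r$ be a positive integer. The $r$th exterior power of the free $\Z$-module $\Z[t]$ has the basis
\[
v_\lambda:=t^{a_1}\wedge\dots\wedge t^{a_r},\qquad a_i:=\lambda_i+r-i,
\]
indexed by the partitions with at most $r$ rows. Set $u_a:=1+t+\dots+t^a$, and define two linear operators by
\begin{align*}
H(t^{b_1}\wedge\dots\wedge t^{b_r})&:=u_{b_1}\wedge\dots\wedge u_{b_r},\\
B(f_1\wedge\dots\wedge f_r)&:=\sum_{j=1}^r f_1\wedge\dots\wedge t^mf_j\wedge\dots\wedge f_r,
\end{align*}
for arbitrary $b_j\geq0$ and $f_j\in\Z[t]$. The first removes horizontal strips and the second adds border strips.

\begin{lemma}\label{lem:strips}
If $\ell(\lambda)+m\leq r$, then
\[
Hv_\lambda=\sum_{\mu\prec\lambda}v_\mu
\qquad\text{and}\qquad
Bv_\lambda=\sum_\sigma\eps(\sigma,\lambda)\,v_\sigma.
\]
\end{lemma}

\begin{proof}
In $u_{a_1}\wedge\dots\wedge u_{a_r}$, subtract from each factor its right neighbor, working from left to right. The $i$th factor becomes the sum of the $t^b$ with $a_{i+1}<b\leq a_i$, where $a_{r+1}:=-1$. With $b=\mu_i+r-i$, these inequalities read $\lambda_{i+1}\leq\mu_i\leq\lambda_i$. Expanding the product gives the first formula.

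The $j$th term of $Bv_\lambda$ replaces $a_j$ by $a_j+m$. It vanishes if this repeats an exponent. Otherwise, sorting the exponents moves $a_j+m$ to some position $i\leq j$, and the term equals $(-1)^{j-i}v_\sigma$. Here $\sigma$ agrees with $\lambda$ outside rows $i,\dots,j$, and
\[
|\sigma|=|\lambda|+m,\qquad \sigma_i>\lambda_i,\qquad \sigma_h=\lambda_{h-1}+1\quad(i<h\leq j).
\]
These conditions say exactly that $\sigma\setminus\lambda$ is a border strip of length $m$ occupying rows $i,\dots,j$. Conversely, any such strip has $j\leq\ell(\lambda)+m\leq r$, and the conditions show that it arises from the $j$th term.
\end{proof}

\begin{lemma}\label{lem:commute}
For all partitions $\lambda$ and $\mu$,
\[
\sum_{\sigma\succ\mu}\eps(\sigma,\lambda)=\mathbf{1}_{\mu\prec\lambda}+\sum_{\nu\prec\lambda}\eps(\mu,\nu).
\]
\end{lemma}

\begin{proof}
Choose $r\geq\max\{\ell(\lambda)+m,\ \ell(\mu)\}$. The identity $u_{a+m}=t^mu_a+u_{m-1}$ gives
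\[
HBv_\lambda=BHv_\lambda+\sum_{j=1}^r u_{a_1}\wedge\dots\wedge u_{a_{j-1}}\wedge u_{m-1}\wedge u_{a_{j+1}}\wedge\dots\wedge u_{a_r}.
\]
Row $r-m+1$ of $\lambda$ is empty, so $a_{r-m+1}=m-1$. The term with $j=r-m+1$ is therefore $Hv_\lambda$, and every other term vanishes because it contains $u_{m-1}$ twice. Thus
\[
HBv_\lambda=Hv_\lambda+BHv_\lambda.
\]
Now compare coefficients of $v_\mu$ using Lemma \ref{lem:strips}. Its first formula holds for every partition with at most $r$ rows, since the proof of that formula uses nothing more, and its second applies to $\lambda$ and to every $\nu\prec\lambda$.
\end{proof}

\begin{example}
For $m=2$ and $\lambda=(1)$ we have $Bv_{(1)}=v_{(3)}-v_{(1,1,1)}$, and
\[
HBv_{(1)}=\underbrace{v_\emptyset+v_{(1)}}_{Hv_{(1)}}
+\underbrace{v_{(2)}-v_{(1,1)}}_{Bv_\emptyset}
+\underbrace{v_{(3)}-v_{(1,1,1)}}_{Bv_{(1)}}.
\]
\end{example}

\subsection{Restoring the Colors}\label{sec:colors}

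\begin{proof}[Proof of Theorem 1']
We drop $[n]$ from the notation and use induction on $N$, for all $\lambda$ at once. For $N=0$ both sides vanish, since every $\sigma$ in the sum is nonempty. For $N\geq1$, put
\[
y_\lambda:=\prod_{\square\in\lambda}x_{c(\square),N},\qquad
q:=(x_{0,N}\cdots x_{n-1,N})^k=p_{k,N}-p_{k,N-1}.
\]
A semi-standard tableau with entries at most $N$ consists of one with entries at most $N-1$ together with a horizontal strip filled with $N$. Hence
\begin{equation}\label{eq:branch}
s_{\lambda,N}=\sum_{\mu\prec\lambda}\frac{y_\lambda}{y_\mu}\,s_{\mu,N-1}.
\end{equation}
A border strip of length $kn$ has $kn$ consecutive contents, and so $k$ boxes of each color. Hence
\begin{equation}\label{eq:color}
y_\sigma=q\,y_\lambda\qquad\text{whenever }\eps(\sigma,\lambda)\neq0.
\end{equation}
We now compute
\begin{align*}
\sum_\sigma\eps(\sigma,\lambda)\,s_{\sigma,N}
&=\sum_\mu\frac{q\,y_\lambda}{y_\mu}\,s_{\mu,N-1}\sum_{\sigma\succ\mu}\eps(\sigma,\lambda)
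&&\text{by \eqref{eq:branch}, \eqref{eq:color}}\\
&=\sum_\mu\frac{q\,y_\lambda}{y_\mu}\,s_{\mu,N-1}\Big(\mathbf{1}_{\mu\prec\lambda}+\sum_{\nu\prec\lambda}\eps(\mu,\nu)\Big)
&&\text{by Lemma \ref{lem:commute}}\\
&=q\,s_{\lambda,N}+\sum_{\nu\prec\lambda}\frac{y_\lambda}{y_\nu}\sum_\mu\eps(\mu,\nu)\,s_{\mu,N-1}
&&\text{by \eqref{eq:branch}, \eqref{eq:color}}\\
&=q\,s_{\lambda,N}+p_{k,N-1}\sum_{\nu\prec\lambda}\frac{y_\lambda}{y_\nu}\,s_{\nu,N-1}
&&\text{by induction.}
\end{align*}
By \eqref{eq:branch}, the last line is $(q+p_{k,N-1})s_{\lambda,N}=p_{k,N}s_{\lambda,N}$. This proves Theorem 1', and with it Theorem 1.
\end{proof}

\section{Proof of Theorem 2}\label{sec:thm2}

Fix $0<l<n$ and consider the substitution
\[
\phi(x_{i,j}):=
\begin{cases}
x_{i,\,j/n}&\text{if $j\geq n$ and $j\equiv li\pmod n$,}\\
0&\text{otherwise.}
\end{cases}
\]
It kills some variables and renames the rest injectively, so it defines a ring homomorphism on power series.

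\begin{lemma}\label{lem:shift}
We have $\phi(p_k[n])=0$, and $\phi(s_\lambda[n])=s^l_\lambda[n]$ for every $\lambda$.
\end{lemma}

\begin{proof}
The $j$th term of $p_k[n]$ is divisible by $x_{0,j}x_{1,j}$. It could survive only if $0\equiv j\equiv l\pmod n$, which is impossible.

For the second claim, the formula
\[
U(\square):=nT(\square)+lc(\square)
\]
is a bijection from all integer fillings $T$ of $\lambda$ to the integer fillings $U$ with $U(\square)\equiv lc(\square)\pmod n$. If $T$ changes by $d$ from one box to the next, then $U$ changes by $nd+l$ for a step to the right, and by $nd-l$ for a step down. Since $0<l<n$,
\[
nd+l\geq0\iff d\geq0,\qquad nd-l>0\iff d>0.
\]
So $U$ satisfies the row and column inequalities if and only if $T$ does. In that case both have their least entry in the northwest corner, where $U=nT$. Thus all entries of $T$ are positive if and only if all entries of $U$ are at least $n$. It follows that $T\mapsto U$ is a bijection from $SSYT(\lambda)$ onto $\{U\in SSYT(\lambda):\phi(x^U)\neq0\}$, and by construction $\phi(x^U)=x^{T,l}$.
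\end{proof}

Applying $\phi$ to both sides of Theorem 1 proves Theorem 2. \qed

\begin{example}
For $n=3$ and $l=1$,
\[
T=\begin{ytableau}1&1&2\\2&3\end{ytableau}
\qquad\longmapsto\qquad
U=\begin{ytableau}3&4&8\\5&9\end{ytableau}
\]
and $\phi(x^U)=x_{0,1}\,x_{1,4/3}\,x_{2,8/3}\,x_{2,5/3}\,x_{0,3}=x^{T,1}$.
\end{example}

\begin{remark}
The degree estimate \cite[Theorem 2']{Ros14} also follows. Give $x_{i,j}$ degree $j$, and restrict the sum in Theorem 2 to tableaux with entries at most $N$. By Theorem 2, the result is minus the contribution of the tableaux $T$ having a box with $T(\square)>N$. If $T$ has shape $\sigma$, that box has content at least $1-|\sigma|$, so its variable has degree greater than $N-(|\sigma|-1)$. By the proof of Lemma \ref{lem:shift}, each of the other $|\sigma|-1$ boxes contributes at least $1$. Every monomial of the restricted sum therefore has degree greater than $N$, which implies Ross's lower bound $N-kn-\frac{l}{n}N$.
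\end{remark}

\begin{thebibliography}{Mac95}

\bibitem[Fom95]{Fom95}
S.~Fomin, \emph{Schur operators and Knuth correspondences}, J. Combin. Theory Ser. A \textbf{72} (1995), 277--292.

\bibitem[Fri15]{Fri15}
G.~Frieden, \emph{A ratio of alternants formula for loop Schur functions}, arXiv:1504.03782.

\bibitem[Lam06]{Lam06}
T.~Lam, \emph{A combinatorial generalization of the Boson-Fermion correspondence}, Math. Res. Lett. \textbf{13} (2006), 377--392; arXiv:math/0507341.

\bibitem[Lam12]{Lam12}
T.~Lam, \emph{Loop symmetric functions and factorizing matrix polynomials}, Fifth International Congress of Chinese Mathematicians, AMS/IP Stud. Adv. Math. \textbf{51}, Amer. Math. Soc., 2012, 609--627; arXiv:1012.1262.

\bibitem[LP12]{LP12}
T.~Lam and P.~Pylyavskyy, \emph{Total positivity in loop groups, I: Whirls and curls}, Adv. Math. \textbf{230} (2012), 1222--1271.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

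\bibitem[Oko01]{Oko01}
A.~Okounkov, \emph{Infinite wedge and random partitions}, Selecta Math. (N.S.) \textbf{7} (2001), 57--81.

\bibitem[Ros14]{Ros14}
D.~Ross, \emph{The loop Murnaghan-Nakayama rule}, J. Algebraic Combin. \textbf{39} (2014), 3--15; arXiv:1208.4369.

\bibitem[RZ13]{RZ13}
D.~Ross and Z.~Zong, \emph{The gerby Gopakumar-Mari\~no-Vafa formula}, Geom. Topol. \textbf{17} (2013), 2935--2976; arXiv:1208.4342.

\bibitem[You10]{You10}
B.~Young, \emph{Generating functions for colored 3D Young diagrams and the Donaldson-Thomas invariants of orbifolds}, with an appendix by J.~Bryan, Duke Math. J. \textbf{152} (2010), 115--153; arXiv:0802.3948.

\end{thebibliography}

\end{document}
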